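\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{ques}{Question}
\newtheorem*{introcor}{Corollary \ref{cor:covers}}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of Shin's theorem on degrees of stretch factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shin found explicit pseudo-Anosov maps of the closed surface of genus $g$ that have orientable foliations and Salem stretch factors of degree $2g$. We give a short proof of his theorem. The invariant flat structure is written down in closed form, and irreducibility follows from one use of the triangle inequality. The same argument gives the minimal polynomial for every map in his two-parameter family.
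\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $S_g$ for the closed oriented surface of genus $g\ge 2$ and $\Mod(S_g)$ for its mapping class group. A class $f\in\Mod(S_g)$ is \emph{pseudo-Anosov} if some representative preserves two transverse measured foliations and scales their measures by $\lambda(f)$ and $\lambda(f)^{-1}$, where $\lambda(f)>1$. We call $\lambda(f)$ the \emph{stretch factor}. The \emph{homological stretch factor} $\lambda_H(f)$ is the spectral radius of $f$ on $H_1(S_g;\R)$. It is standard that $\lambda_H(f)=\lambda(f)$ when the foliations are orientable (see \cite{LT}). In that case $\lambda(f)$ is an algebraic integer of degree at most $2g$.

\begin{ques}
How can one see, for an explicit map in each genus, that the degree $2g$ is attained?
\end{ques}

Arnoux and Yoccoz \cite{AY} had examples of degree $g$, and Shin \cite{Shin} reached degree $2g$. Later Strenner \cite{Strenner} determined all degrees that occur on $S_g$, Farber \cite{Farber} obtained Salem stretch factors of degree $2g$ from interval maps, and Lanneau and Liechti \cite{LL} realized each even degree up to $2g$ in every component of every stratum of Abelian differentials. This note returns to Shin's examples and simplifies the proof of their properties.

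\subsection*{Main Theorems}
Let $d_1,c_1,d_2,c_2,\dots,d_g,c_g$ be the standard chain of simple closed curves on $S_g$. Consecutive curves in this list cross once, all other pairs are disjoint, and the complement of the union is a disk. With $T_\gamma$ denoting the Dehn twist about $\gamma$, put
\[
f_{g,k}=\bigl(T_{c_1}\cdots T_{c_{g-1}}T_{c_g}^{\,k}\bigr)\bigl(T_{d_1}\cdots T_{d_g}\bigr),
\qquad
p_{g,k}(x)=x^{2g}-(k-2)\sum_{j=1}^{2g-1}x^j+1 .
\]
A real algebraic integer greater than $1$ is a \emph{Salem number} if its other conjugates lie in the closed unit disk and at least one of them lies on the unit circle.

\begin{thm}[Shin]
\label{thm:A}
Let $g\ge2$ and $k\ge3$. Then $f_{g,k}$ is pseudo-Anosov with orientable foliations, and
\begin{enumerate}
\item $\lambda(f_{g,k})=\lambda_H(f_{g,k})$;
\item $\lambda(f_{g,k})$ is a Salem number;
\item for fixed $k$, $\lambda(f_{g,k})\to k-1$ as $g\to\infty$.
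\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:B}
Let $g\ge2$ and $k\ge4$. Then $\lambda(f_{g,k})$ has minimal polynomial $p_{g,k}(x)$, and so has degree $2g$. The same holds for $k=3$ unless $g\equiv1\pmod 3$, in which case the minimal polynomial is $p_{g,3}(x)/(x^2-x+1)$.
\end{thm}

The case $k=4$ of Theorem \ref{thm:B} is the second main theorem of \cite{Shin}. The case $k>4$ is stated there without proof.

Both theorems come from the identity
\begin{equation}
\label{eq:key}
(x-1)\,p_{g,k}(x)=(x^{2g+1}-1)-(k-1)(x^{2g}-x).
\end{equation}
For real $x>1$, the vanishing of the right side is the condition for a certain flat structure to carry $f_{g,k}$ as an affine map. On the unit circle the right side is, up to a nonzero factor, a difference of two sines, and this locates the roots. Finally, if $k\ge4$, then \eqref{eq:key} gives $0<|z^{2g}-z|\le 2/3$ at each root $z$ of $p_{g,k}$ in the closed unit disk. A nonzero algebraic integer cannot have all its conjugates that small, and irreducibility follows.

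As in \cite{Shin}, smaller even degrees are obtained by passing to covers.

\begin{introcor}
Let $g\ge2$ and $1\le h\le (g+1)/2$. Some pseudo-Anosov class in $\Mod(S_g)$ has a stretch factor of degree $2h$, which is a Salem number if $h\ge2$.
\end{introcor}

\subsection*{Earlier proofs}
Shin deduces Theorem \ref{thm:A} from Leininger's theorems on Coxeter graphs \cite{Leininger}, a theorem of McKee, Rowlinson and Smyth on starlike trees \cite{MRS}, and bounds on the spectral radii of such trees \cite{ShinStar}. He finds $p_{g,k}$ from the action on homology. For $k=4$ he proves irreducibility by combining Kronecker's theorem with a trigonometric case analysis that excludes each root of unity. The proof below needs none of these steps. In particular, roots of unity play no role in it when $k\ge4$.

Its ingredients are classical. The flat structure is that of Thurston \cite{Thurston} and Veech \cite{Veech}; for the version with multiplicities see \cite{McMullen}. The polynomial \eqref{eq:key} is an instance of Salem's construction \cite{Salem} of Salem numbers converging to a Pisot number, here $k-1$, and counting roots on the circle by sign changes is a standard device for such polynomials. Lepovi\'c and Gutman \cite{LG} and Shin \cite{ShinStar} obtain the same polynomial from the spectra of starlike trees, and we keep their argument for the limit. Proving irreducibility by showing that every factor has a root outside the unit disk goes back at least to Perron \cite{Perron}, and is also Shin's strategy. For related families of Salem polynomials and their cyclotomic factors see \cite{AK,BT,GHM,MS}. We claim no priority for the factorization of $p_{g,k}$ as such. What this note contributes is the short route to it and to the geometry through \eqref{eq:key}.

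\subsection*{Outline}
Section \ref{sec:background} recalls Thurston's construction, with proof. Section \ref{sec:widths} proves Theorem \ref{thm:A}, and Section \ref{sec:covers} treats covers. Section \ref{sec:irred} proves Theorem \ref{thm:B}. It relies only on Sections \ref{sec:roots} and \ref{sec:orient}, so we may quote its result in Sections \ref{sec:salem} and \ref{sec:covers}.

\section{Background}
\label{sec:background}

\subsection*{Thurston's construction}
Let $A$ and $B$ each be a finite set of disjoint oriented simple closed curves on $S_g$. Assume that $A$ crosses $B$ transversely and always positively, and that $A\cup B$ cuts $S_g$ into disks. Give each curve $\gamma$ a \emph{width} $w(\gamma)>0$ and a \emph{multiplicity} $n(\gamma)\in\{1,2,\dots\}$. Let $\ell(\gamma)$ be the sum of the widths of the curves that cross $\gamma$, with one term for each crossing.

\begin{lemma}[Thurston \cite{Thurston}]
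\label{lem:thurston}
Let $\lambda>1$ and $\mu=\lambda^{1/2}+\lambda^{-1/2}$. Suppose that
\begin{equation}
\label{eq:moduli}
n(\gamma)\,\ell(\gamma)=\mu\,w(\gamma)\qquad\text{for all }\gamma\in A\cup B .
\end{equation}
Then $f=\prod_{a\in A}T_a^{n(a)}\prod_{b\in B}T_b^{n(b)}$ is pseudo-Anosov, with orientable foliations and stretch factor $\lambda$.
\end{lemma}

\begin{proof}
The cell decomposition dual to $A\cup B$ has one quadrilateral for each crossing of a curve $a\in A$ with a curve $b\in B$. Make it a Euclidean rectangle with base $w(b)$ and height $w(a)$, in which $a$ runs to the right and $b$ runs upward. The rectangles are glued by translations, so $S_g$ becomes a translation surface. Those along a curve $\gamma$ form a cylinder $(\R/\ell(\gamma)\Z)\times[0,w(\gamma)]$.

By \eqref{eq:moduli}, the shear $(s,t)\mapsto(s+\mu t,t)$ of this cylinder fixes its boundary pointwise and is the $n(\gamma)$-th power of a Dehn twist. The cylinders of $A$ are horizontal and cover $S_g$, and those of $B$ are vertical and cover $S_g$. Hence $f$ has an affine representative with derivative
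\[
\begin{pmatrix}1&\mu\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.
\]
(The opposite convention for twists changes the sign of $\mu$.) This matrix has determinant $1$ and trace $2-\mu^2=-\lambda-\lambda^{-1}$, so its eigenvalues are $-\lambda$ and $-\lambda^{-1}$. The straight lines in the two eigendirections form the required measured foliations. They are orientable because the gluings are translations.
\end{proof}

\section{Proof by explicit widths}
\label{sec:widths}

Fix $g\ge2$ and $k\ge3$, and write $p=p_{g,k}$.

\subsection{The roots}
\label{sec:roots}

\begin{lemma}
\label{lem:roots}
The roots of $p$ are simple, and $1$ is not among them. One root $\lambda$ is real and greater than $1$, one lies in $(0,1)$, and the other $2g-2$ lie on the unit circle.
\end{lemma}

\begin{proof}
We have $p(0)=1$ and $p(1)=2-(k-2)(2g-1)<0$. So $p$ has a root in $(0,1)$ and a root in $(1,\infty)$. At $x=e^{2i\theta}$ the right side of \eqref{eq:key} equals
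\[
2i\,e^{(2g+1)i\theta}\,\bigl[\,\sin((2g+1)\theta)-(k-1)\sin((2g-1)\theta)\,\bigr].
\]
There are $2g-1$ points of $(0,\pi)$ at which $\sin((2g-1)\theta)$ is alternately $1$ and $-1$. Since $k-1>1$, the bracket alternates in sign at these points, so it has at least $2g-2$ zeros in $(0,\pi)$. These give $2g-2$ distinct roots of $p$ on the unit circle. We have now found $2g=\deg p$ distinct roots.
\end{proof}

\subsection{Stretch factor and orientability}
\label{sec:orient}
Rename the chain $d_1,c_1,\dots,d_g,c_g$ as $\gamma_1,\dots,\gamma_{2g}$, and let $A=\{c_i\}$ and $B=\{d_i\}$. Each $\gamma_j$ with $j>1$ crosses the earlier curves exactly once. We can therefore orient the curves one after another so that $A$ always crosses $B$ positively.

Take $\lambda$ from Lemma \ref{lem:roots}, and set
\[
\mu=\lambda^{1/2}+\lambda^{-1/2},\qquad w_j=\lambda^{j/2}-\lambda^{-j/2}.
\]
Then $w_0=0$, $w_j>0$ for $j>0$, and $w_{j-1}+w_{j+1}=\mu w_j$. Give $\gamma_j$ the width $w_j$. Give $\gamma_{2g}=c_g$ multiplicity $k$, and give every other curve multiplicity $1$.

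For $j<2g$ we have $\ell(\gamma_j)=w_{j-1}+w_{j+1}=\mu w_j$, which is \eqref{eq:moduli}. For the last curve, put $x=\lambda$ in \eqref{eq:key} and divide by $\lambda^{(2g+1)/2}$. This gives $w_{2g+1}=(k-1)w_{2g-1}$, so
\[
k\,\ell(\gamma_{2g})=k\,w_{2g-1}=w_{2g-1}+w_{2g+1}=\mu\,w_{2g}.
\]
By Lemma \ref{lem:thurston}, $f_{g,k}$ is pseudo-Anosov with orientable foliations, and $\lambda(f_{g,k})=\lambda$. Orientability gives part (1) of Theorem \ref{thm:A}.

\subsection{Salem numbers and their limit}
\label{sec:salem}
By Lemma \ref{lem:roots}, the other conjugates of $\lambda$ lie in the closed unit disk, and at most one of them is off the circle. By Theorem \ref{thm:B}, $\lambda$ has degree at least $4$. So some conjugate lies on the circle, which proves (2).

For (3), write the right side of \eqref{eq:key} as
\[
x^{2g}\bigl(x-(k-1)\bigr)+(k-1)x-1 .
\]
This is positive at $x=k-1$. At any fixed $x\in(1,k-1)$ it is negative for all large $g$. As $\lambda$ is its only root greater than $1$, we get $x<\lambda<k-1$ for all large $g$. This proves (3), and with it Theorem \ref{thm:A}. \qed

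\section{Branched Covers}
\label{sec:covers}

The lifting argument of this section is Shin's \cite[Section 4]{Shin}. The condition $h\ge2$ below is necessary, since a real quadratic irrational has no conjugate on the unit circle.

\begin{cor}
\label{cor:covers}
Let $g\ge2$ and $1\le h\le (g+1)/2$. Some pseudo-Anosov class in $\Mod(S_g)$ has a stretch factor of degree $2h$, which is a Salem number if $h\ge2$.
\end{cor}

\begin{proof}
For $h\ge2$ let $\phi$ be the affine representative of $f_{h,4}$. For $h=1$ let $\phi$ be the linear map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the torus $S_1$. In either case the stretch factor $\alpha$ of $\phi$ has degree $2h$, and no other conjugate of $\alpha$ has modulus greater than $1$.

The periodic points of an Anosov or pseudo-Anosov map of a surface are dense \cite[Chapter 14]{FM}, so we may choose a set $P$ of $2(g-2h+1)$ periodic points. Take a connected double cover of $S_h$ branched exactly over $P$. By the Riemann--Hurwitz formula it has genus $g$. Some power $\phi^m$ with $m\ge1$ fixes $P$ pointwise and acts trivially on $H_1(S_h\setminus P;\Z/2)$, and therefore lifts. The lift is affine for the pulled-back translation structure, so it is pseudo-Anosov with stretch factor $\alpha^m$.

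Among the $2h$ complex embeddings of $\Q(\alpha)$, only the identity sends $\alpha^m$ outside the closed unit disk. Hence only the identity fixes $\alpha^m$, and $\alpha^m$ has degree $2h$. Its conjugates are the $m$-th powers of those of $\alpha$, so it is a Salem number when $h\ge2$.
\end{proof}

\section{Irreducibility of Polynomials}
\label{sec:irred}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Section \ref{sec:orient}, $\lambda(f_{g,k})$ is the root $\lambda$ of $p=p_{g,k}$. Suppose that $p$ has a monic irreducible factor $r\in\Z[x]$ with $r(\lambda)\ne0$. By Lemma \ref{lem:roots}, each root $z$ of $r$ satisfies $|z|\le1$, so \eqref{eq:key} gives
\begin{equation}
\label{eq:bound}
|z^{2g}-z|=\frac{|z^{2g+1}-1|}{k-1}\le\frac{2}{k-1}.
\end{equation}
The left side is not zero. Otherwise $z^{2g}=z$ and $z^{2g+1}=1$, so $z^2=1$ and $z=z^{2g}=1$, which is not a root of $p$. The product
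\[
N=\prod_{r(z)=0}(z^{2g}-z)
\]
is a symmetric polynomial with integer coefficients in the roots of $r$, so it is a nonzero integer. If $k\ge4$, then \eqref{eq:bound} gives $|N|<1$, a contradiction. Thus no such $r$ exists, and since $\lambda$ is a simple root, $p$ is irreducible.

If $k=3$, then $|N|\ge1$ forces equality in \eqref{eq:bound} at every root of $r$. This means $z^{2g+1}=-1$, and then $z^{2g}-z=-1$ by \eqref{eq:key}. Multiplying the last equation by $z$ gives $z^2-z+1=0$. So $r=x^2-x+1$ and $z$ is a primitive sixth root of unity, for which $z^{2g+1}=-1$ holds exactly when $g\equiv1\pmod3$. Conversely, for such $g$ and $z$ we have $z^{2g+1}-1=-2$ and $z^{2g}-z=-z^{-1}-z=-1$, so $p(z)=0$ by \eqref{eq:key}. Since the roots of $p$ are simple, the factor $x^2-x+1$ occurs once, and the quotient is the minimal polynomial of $\lambda$. In this case $g\ge4$, so the quotient has degree at least $6$.
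\end{proof}

\end{document}
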